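\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cert}{\mathit{cert}}
\newcommand{\flood}{\mathit{flood}}
\newcommand{\seed}{\mathit{seed}}
\newcommand{\slide}{\mathit{slide}}
\newcommand{\out}{\mathit{out}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{\bf Fault-Tolerant Connectivity Preservers of Directed Graphs\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-\emph{fault-tolerant strong connectivity preserver} of a directed graph is a subgraph that has the same strongly connected components as the graph after any $k$ edges or vertices fail. Hoppenworth, Saranurak and Wang proved that such preservers of near-linear size exist, and asked whether they can be built in near-linear time. For $k\ge 2$ this was open even for preserving reachability from a single source. We answer both questions. For every fixed $k$, we give deterministic algorithms that compute preservers of both kinds with $\Ot(n)$ edges in $\Ot(m)$ time, on graphs with $n$ vertices and $m$ edges. The hidden polylogarithmic factors depend on $k$. We also obtain strong connectivity preservers of the optimal size $O(n\log n)$ in randomized $n^{2+o(1)}$ time, for every fixed $k$. The best previous bound at this size exceeded $n^{2.5}$ already for $k=2$.
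\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $G=(V,E)$ is a simple directed graph (digraph) with $n$ vertices and $m\ge n$ edges, and $k\ge1$ is a fixed integer. A \emph{fault set} is a set $F$ of at most $k$ edges, and $G\setminus F$ is the digraph that remains when they are deleted. A spanning subgraph $H$ of $G$ is a \emph{reachability preserver} for a start vertex $s$ if, for every fault set $F$, the vertex $s$ reaches the same vertices in $H\setminus F$ as in $G\setminus F$. It is a \emph{strong connectivity preserver} if, for every fault set $F$, the digraphs $H\setminus F$ and $G\setminus F$ have the same strongly connected components. We say \emph{$k$-fault-tolerant} when we wish to display $k$. Constants in the $O$-notation may depend on $k$, and $\Ot$ hides a factor $(\log n)^{2^{O(k)}}$.

For undirected graphs, Nagamochi and Ibaraki~\cite{NI} showed in 1992 how to find a preserver with $O(kn)$ edges in linear time. For digraphs a comparable result is known only for one failure. Two independent spanning trees form a $1$-fault-tolerant reachability preserver, and they can be found in linear time~\cite{GT}. Georgiadis, Italiano, Laura and Parotsidis~\cite{GILP} combined such trees, taken in a family of auxiliary graphs, into a linear-time sparse certificate for $2$-vertex connectivity. A linear-time construction of $1$-fault-tolerant strong connectivity preservers followed~\cite{GIP}.

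For $k\ge 2$ the sizes are now understood, but the constructions are slow. Baswana, Choudhary and Roditty~\cite{BCR} compute a reachability preserver with at most $2^kn$ edges in $O(2^kmn)$ time. For strong connectivity, Chakraborty and Choudhary~\cite{CC} obtained about $n^{2-1/k}$ edges. Hoppenworth, Saranurak and Wang~\cite{HSW} reduced this to $O(n\log n)$ edges in $n^{O(k)}$ time, or $O(n\log^{5/2}n)$ edges in $\mathrm{poly}(2^kn)$ time. They asked whether a near-linear-time construction is possible, and pointed out that the question is open even for a single source. Very recently, Lee and Fan~\cite{LF} proved that $\Omega(n\log n)$ edges can be necessary for every $k\ge2$. For $k=2$ they attained this size with a randomized algorithm that takes $O(n^{(\omega+3)/2+\varepsilon})$ time, where $\omega$ is the matrix multiplication exponent. In related work, Anand, Saranurak and Wang~\cite{ASW} gave an oracle of size $n^{1+o(1)}$ that decides whether $G\setminus F$ is strongly connected.

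In this paper we answer the question of~\cite{HSW} for every fixed $k$. We compute reachability preservers and strong connectivity preservers with $\Ot(n)$ edges in deterministic $\Ot(m)$ time (Theorems~\ref{thm:reach} and~\ref{thm:scc}). To our knowledge, these are the first subquadratic-time constructions of near-linear size for any $k\ge2$. Their output exceeds the optimal size by a polylogarithmic factor. We can remove this factor at a cost in time: we obtain $O(n\log n)$ edges in randomized $n^{2+o(1)}$ time (Theorem~\ref{thm:optimal}). This is faster than the algorithm of~\cite{LF} for every value of $\omega$, and it holds for every fixed $k$. All three results extend to vertex failures.

Our strong connectivity algorithm resembles the construction of~\cite{GILP}. There, forward and reverse single-source computations produce auxiliary graphs that overlap little, each with a start vertex of its own. The certificate is a union of trees that lead out of and into these start vertices. The single-source tool of~\cite{GILP} is the dominator tree, which describes one failure only. To handle $k$ failures we have to overcome three obstacles.
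\begin{itemize}
\item First, a few trees rooted at $s$ cannot contain a surviving path for every fault set. Take two paths $a_1,\dots,a_p$ and $b_1,\dots,b_p$ with the edges $(a_i,b_i)$. For each $i$, two failures force the path from $a_1$ to $b_p$ to use $(a_i,b_i)$. We therefore grow forests from \emph{ordered lists} of sources, of which an unknown prefix is truly reachable. A polylogarithmic number of lists is enough to cross a damaged path without knowing where the damage is.
\item Second, a component that avoids the start vertex needs an auxiliary graph of its own, and we cannot afford a search for each candidate. We run the same recursion with \emph{labels} in place of lists. This gives every vertex a short list of the sources that may become the only one to reach it, and these lists define the auxiliary graphs.
\item Third, an auxiliary graph may still contain all $k$ failures. We supply it with two vertices that lie on opposite sides of the unknown cut. Chains of minimum cuts between them then either reveal a vertex of the component or exclude one failure.
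\end{itemize}

Several ingredients are borrowed. Heavy paths~\cite{ST} were applied to strong connectivity under failures in~\cite{BCR2}. Our lists play a role similar to that of the low-high orders of~\cite{GT}. The existence of the short source lists follows from the anti-isolation lemma~\cite{PW}, and the use of such lists for preservers is due to~\cite{HSW}; what is new here is their fast computation. The step that passes to a part of a chain of minimum cuts, where the flow value is larger, is modeled on flow-augmentation~\cite{KKPW}.

Section~\ref{sec:prelim} collects the basic tools. Section~\ref{sec:markings} introduces lists and labelings and proves the properties that we need. The two near-linear-time algorithms appear in Sections~\ref{sec:reach} and~\ref{sec:scc}. Section~\ref{sec:optimal} treats preservers of optimal size, and Section~\ref{sec:vertex} treats vertex failures and sparse certificates.

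\section{Cuts, heavy paths, and filters}
\label{sec:prelim}

We write $G^R$ for the reverse of $G$, and $G[C]$ for the subgraph induced by $C$. By a \emph{component} we always mean a strongly connected component. An edge $(x,y)$ \emph{leaves} a vertex set $Z$ if $x\in Z$ and $y\notin Z$, and it \emph{enters} $Z$ if $x\notin Z$ and $y\in Z$. The number of edges that leave $Z$ is $\out(Z)$.

For disjoint nonempty vertex sets $A$ and $B$, an \emph{$(A,B)$-cut} is a set $X$ with $A\subseteq X$ and $X\cap B=\emptyset$. By Menger's theorem, the minimum of $\out(X)$ equals the maximum number $\lambda$ of edge-disjoint paths from $A$ to $B$. With at most $k+1$ augmentations, we can either find $\lambda$ such paths or learn that $\lambda>k$, in linear time. In the first case the minimum cuts are the $(A,B)$-cuts that no residual edge leaves. A topological order of the components of the residual graph therefore gives an inclusion-maximal chain of minimum cuts in linear time~\cite{PQ}.

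Let $T$ be a rooted forest, with edges directed away from the roots. For every non-leaf vertex, the edge to one child with a largest subtree is \emph{heavy}, and the edges to the other children are \emph{light}. The heavy edges partition the vertices into \emph{heavy paths}, possibly of one vertex. The \emph{level} of a vertex is the number of light edges on its path from the root, and it is at most $\log_2 n$~\cite{ST}. A \emph{$d$-path} is a heavy path whose vertices have level $d$. We let $E_d$ be the set of edges of $T$ whose head has level $d$. Thus $E_d$ consists of the edges of the $d$-paths and the light edges into their top vertices.

We often need to keep one object and discard a few others, without knowing which they are. The following standard form of hashing~\cite{FKS} does this deterministically.

\begin{lemma}
\label{lem:filter}
For any set of at most $n$ objects we can construct $O(\log^3 n)$ subsets, called \emph{filters}, such that for every object $x$ and every $6k$ or fewer other objects, some filter contains $x$ and none of the others.
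\end{lemma}
\begin{proof}
Number the objects, and take all residue classes modulo each of the first $\lceil 6k\log_2 n\rceil$ primes. The product of the absolute differences between $x$ and the other objects is less than $n^{6k}$. Hence one of these primes divides none of the differences.
\end{proof}

\section{Markings and certified vertices}
\label{sec:markings}

A \emph{marking} is either a list or a labeling. A \emph{list} is a sequence of distinct vertices. A \emph{labeling} assigns labels, from a fixed set of at most $n$ labels, to some of the vertices. The vertices that occur in the list, or that have a label, are \emph{marked}.

We measure a marking $\sigma$ against a \emph{target} $Z\subseteq V$. For labelings, the target also comes with a distinguished label $u$. The target is used only in the analysis, and the algorithms do not know it. We define a set $\cert(\sigma)\subseteq Z$ as follows.
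\begin{itemize}
\item If $\sigma$ is a list, then $\cert(\sigma)$ is the longest prefix of $\sigma$ that is contained in $Z$.
\item If $\sigma$ is a labeling and all marked vertices in $Z$ have label $u$, then $\cert(\sigma)$ is the set of these vertices. Otherwise $\cert(\sigma)$ is empty.
\end{itemize}
We say that $\sigma$ \emph{certifies} the vertices of $\cert(\sigma)$. A family of markings certifies a vertex if one of its members does.

\subsection{Operations on markings}

The \emph{forest of $\sigma$} in $G$ is built by scanning the marked vertices, in list order if $\sigma$ is a list and in any order otherwise. Each scanned vertex that has not been reached yet becomes a root, and a search from it adds to its tree all the unreached vertices that it can reach. The resulting forest $T$ spans the vertices reachable from the marked ones. Its trees are ordered by creation time. If $\sigma$ is a labeling, the \emph{label of a tree} is the label of its root.

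Fix $\sigma$ and $T$. We define three operations, which return markings of the same kind as $\sigma$. For lists they are as follows.
\begin{description}
\item[$\flood$:] Return the list of all vertices of $T$, tree by tree.
\item[$\seed(d)$:] For each filter on the $d$-paths, return the list formed by the paths in the filter. The paths appear in the order of their trees, and each is listed from top to bottom.
\item[$\slide(\pi,d)$:] Return the list $\pi$ itself, together with the following lists. For each power of two $\ell\le n$, cut every $d$-path, from the top, into \emph{blocks} of $\ell$ vertices; the last block may be shorter. For each $o\in\{-2,-1,1,2\}$, let the \emph{sponsor} of the $i$-th block of a path be its $(i-o)$-th block, if it exists. The \emph{key} of a block is the first position in $\pi$ of a vertex of its sponsor, if there is one. For each filter on the blocks, form the list of the blocks that are in the filter and have a key, by increasing key. List each block from top to bottom if $o>0$, and from bottom to top if $o<0$.
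\end{description}
For labelings the operations are as follows.
\begin{description}
\item[$\flood$:] Return the labeling that gives each vertex of $T$ the label of its tree.
\item[$\seed(d)$:] For each filter on the labels, return $\flood$ with all labels outside the filter erased.
\item[$\slide(\pi,d)$:] Return the labeling $\pi$ itself, together with one labeling for each direction (up or down) and each pair $\Phi_1,\Phi_2$ of filters on the labels. To form it, consider only the $d$-paths in trees whose label is in $\Phi_1$. From each vertex $x$ of such a path, move along the path in the chosen direction to the first vertex marked in $\pi$, which may be $x$ itself. If this vertex exists and its label is in $\Phi_2$, give that label to $x$. Leave all other vertices unmarked.
\end{description}
Each operation returns $O(\log^6 n)$ markings, and each of them can be computed in $O(n)$ time.

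\subsection{Tame levels}

Let $F$ be a fault set. If $\sigma$ is a list, a vertex is \emph{due} if it is reachable from $\cert(\sigma)$ in $G\setminus F$. If $\sigma$ is a labeling, a due vertex must in addition belong to $Z$. Our goal is to certify every due vertex.

Call a level $d$ \emph{tame} if $F\cap E_d\neq\emptyset$ and there are at most $|F\cap E_d|$ vertex-disjoint subpaths of $d$-paths, called \emph{segments}, with the following properties.
\begin{description}
\item[(S1)] If $(y,z)\in E_d\setminus F$ and $z$ is due, then $\seed(d)$ certifies $z$, or $(y,z)$ is an edge of a segment.
\item[(S2)] If $(y,z)$ is an edge of a segment and $y\in Z$, then $z\in Z$.
\item[(S3)] If $y,z\in Z$ lie on the same segment and a marking $\pi$ certifies $y$, then $\slide(\pi,d)$ certifies $z$.
\end{description}
The next two lemmas show that a tame level exists unless $\flood$ already achieves our goal.

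\begin{lemma}
\label{lem:tame-list}
Let $\sigma$ be a list, and let $V_0$ be the set of vertices reachable from $\cert(\sigma)$ in $G$. Suppose that $Z\subseteq V_0$, and that every edge of $T$ that leaves $Z$ is in $F$. Then $\flood$ certifies every due vertex, or some level is tame.
\end{lemma}
\begin{proof}
Since $\cert(\sigma)$ is a prefix of $\sigma$, the set $V_0$ is spanned by an initial sequence of the trees of $T$, and their roots are in $Z$. All due vertices are in $V_0$. If these trees contain no edge of $F$, then $V_0\subseteq Z$ and $\flood$ certifies all of $V_0$.

Otherwise, let $d$ be the least level such that these trees contain an edge of $F\cap E_d$. All vertices of $V_0$ of level less than $d$ are then in $Z$. Define a \emph{gap} to be a maximal run of vertices outside $Z$ on a $d$-path in $V_0$. The first vertex of a gap is not a root, and its parent is in $Z$. The edge between them is therefore in $F$, and so there are at most $k$ gaps.

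For each edge of $F\cap E_d$ in $V_0$, define a segment that starts at its head and follows the heavy path down for as long as it uses no edge of $F$. These segments are disjoint. They contain no edge of $F$, so (S2) holds.

To prove (S1), let $Q$ be the $d$-path that contains $z$. Suppose first that the tree path from the root to $z$ has an edge of $F$. The last such edge is in $E_d$, by the choice of $d$, and $z$ lies on its segment. As $(y,z)\notin F$, the vertex $z$ is not the first one of the segment. Hence $(y,z)$ is an edge of the segment. Suppose next that the tree path has no edge of $F$, so that it lies in $Z$. Choose a filter that contains $Q$ and no other path with a gap. In the corresponding list of $\seed(d)$, every path before $Q$ lies in $V_0$ and has no gap. This list certifies $z$.

To prove (S3), we may assume $y\ne z$, because $\pi\in\slide(\pi,d)$. By (S2), the whole subpath between $y$ and $z$ lies in $Z$. Choose the power of two $\ell$ such that this subpath has at least $\ell$ and fewer than $2\ell$ edges. The blocks of $y$ and $z$ then differ in index by one or two. Choose $o$ so that the block of $y$ is the sponsor of the block $\beta$ of $z$. Because of the direction in which $\beta$ is listed, its vertices up to $z$ lie between $y$ and $z$, and hence in $Z$.

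Call a block \emph{bad} if it is not contained in $Z$ but its sponsor meets $Z$. A bad block and its sponsor span at most three consecutive blocks, and these contain a path edge with exactly one end in $Z$. There are at most $2k$ such edges: each gap accounts for at most two, and the $d$-paths outside $V_0$ do not meet $Z$. So there are at most $6k$ bad blocks. Choose a filter that contains $\beta$ and no other bad block. In the corresponding list, a block before $\beta$ has a key smaller than the position of $y$ in $\pi$. Since $\pi$ certifies $y$, the sponsor of this block meets $Z$. The block is not bad, so it is contained in $Z$. Thus the list certifies $z$.
\end{proof}

\begin{lemma}
\label{lem:tame-label}
Let $\sigma$ be a labeling, and suppose that every edge of $G$ that enters $Z$ is in $F$. Then $\flood$ certifies every due vertex, or some level is tame.
\end{lemma}
\begin{proof}
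We may assume that $\cert(\sigma)\ne\emptyset$, since otherwise no vertex is due. Call a tree of $T$ \emph{foreign} if its label is not $u$. The root of a foreign tree is outside $Z$. Hence every foreign tree that meets $Z$ contains an edge of $F$, and there are at most $k$ such trees. If there are none, then $\flood$ certifies all vertices of $T$ in $Z$, and these include the due vertices.

Otherwise, let $d$ be the least level of a vertex of $Z$ in a foreign tree. The segments are the maximal runs of vertices of $Z$ on the $d$-paths of foreign trees. The first vertex of a segment has a parent, and this parent is outside $Z$. The edge between them is in $F\cap E_d$. So there is at least one segment, and there are at most $|F\cap E_d|$. Property (S2) is clear.

To prove (S1), note that $z\in Z$. If the tree of $z$ is not foreign, choose a filter that contains $u$ and no label of a foreign tree that meets $Z$. The corresponding member of $\seed(d)$ certifies $z$. If the tree is foreign, then $z$ lies on a segment. It is not the first vertex of the segment, because $(y,z)\notin F$.

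To prove (S3), choose a direction that leads from $z$ to $y$, and a filter $\Phi_1$ that contains the label of their tree but not $u$. Consider the labels that $\slide$ assigns before $\Phi_2$ is applied. The vertex $z$ gets the label of a marked vertex between $z$ and $y$, inclusive. This vertex is in $Z$, so the label is $u$. Only foreign trees are considered, so every vertex of $Z$ that gets a label lies on a segment. It gets either $u$, from a vertex of its segment, or the label of the first marked vertex beyond the end of its segment. Thus at most $k$ labels other than $u$ appear in $Z$. Choose $\Phi_2$ to contain $u$ and none of them. The resulting labeling certifies $z$.
\end{proof}

\section{Computing reachability preservers}
\label{sec:reach}

Deleting the edges $E_d$ of a tame level removes some number $j\ge1$ of failures, so we can handle the remaining graph recursively. A surviving path may still need edges of $E_d$. By (S1), we can restart it so that it needs them only on the at most $j$ segments. The path may return to one segment many times, but by (S3) only its first visit costs us a round of recursive calls. Algorithm \textsf{Propagate}, given in Figure~\ref{fig:propagate}, tries all values of $d$ and $j$. Its parameter $f\le k$ bounds the number of failures in the current graph.

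\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\begin{center}
\textbf{Algorithm \textsf{Propagate}$(G,\sigma,f)$: returns an edge set $H$ and a family $\cM$ of markings}
\end{center}
\begin{description}
\item[Step 1:] Compute the forest $T$ of $\sigma$ in $G$, and its heavy paths. Let $H$ be the edge set of $T$, and let $\cM=\{\sigma,\flood\}$.
\item[Step 2:] For each level $d$ of $T$ and each $j\in\{1,\dots,f\}$ do:
\begin{description}
\item[Step 2.1:] Set $\cA_0=\{\sigma\}\cup\seed(d)$.
\item[Step 2.2:] For $i=1,\dots,j+1$, execute the following \emph{round}. Call \textsf{Propagate}$(G\setminus E_d,\pi,f-j)$ for every $\pi\in\cA_{i-1}$. Add the returned edges to $H$, and collect the returned markings in $\cB_i$. Set $\cA_i=\bigcup_{\pi\in\cB_i}\slide(\pi,d)$, where $\slide$ refers to $T$.
\item[Step 2.3:] Add $\cA_{j+1}$ to $\cM$.
\end{description}
\end{description}
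\end{minipage}}
\caption{Algorithm \textsf{Propagate}}
\label{fig:propagate}
\end{figure}

Both \textsf{Propagate} and $\slide$ return their input marking. Hence $\cA_{i-1}\subseteq\cB_i\subseteq\cA_i$ in every round.

\begin{lemma}
\label{lem:propagate}
Let $(H,\cM)$ be the output of \textsf{Propagate}$(G,\sigma,f)$, let $Z$ be a target, and let $F$ be a set of at most $f$ edges. Suppose that
\begin{itemize}
\item[(a)] $\sigma$ is a list and every edge of $H$ that leaves $Z$ is in $F$, or
\item[(b)] $\sigma$ is a labeling and every edge of $G$ that enters $Z$ is in $F$.
\end{itemize}
Then $\cM$ certifies every due vertex.
\end{lemma}
\begin{proof}
We use induction on $f$. In case (a), we first replace $Z$ by $Z\cap V_0$, where $V_0$ is the set of vertices reachable from $\cert(\sigma)$ in $G$. No edge leaves $V_0$, so (a) still holds. The set $\cert(\sigma)$ does not change, and a vertex certified for the smaller target is certified for the original one.

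Now Lemma~\ref{lem:tame-list} or Lemma~\ref{lem:tame-label} applies. If $\flood$ certifies every due vertex, we are done. This covers $f=0$, since then no level is tame. Otherwise fix a tame level $d$, let $j=|F\cap E_d|$, and consider the iteration of Step~2 for $d$ and $j$. The set $F\setminus E_d$ has at most $f-j$ edges, and every recursive call of this iteration satisfies the hypothesis of the lemma with $Z$ and $F\setminus E_d$.

Let $v$ be due, and let $P$ be a simple path from $\cert(\sigma)$ to $v$ in $G\setminus F$. All vertices of $P$ are due; in case (b) this holds because $P$ cannot enter $Z$. The induction hypothesis gives the following fact, for $0\le i\le j$.
\begin{quote}
$(\ast)$ If a subpath of $P$ from $x'$ to $x$ has no edge of $E_d$, and $\cA_i$ certifies $x'$, then $\cB_{i+1}$ certifies $x$.
\end{quote}
Shorten $P$ so that it starts at its last vertex certified by $\cA_0$. By (S1), every edge of $E_d$ that remains on $P$ is an edge of a segment. Let $S_1,\dots,S_h$ be the segments that $P$ meets, in the order of their first visits, so that $h\le j$. Let $y_i$ be the first vertex of $P$ on $S_i$.

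We claim that $\cB_i$ certifies $y_i$, and that $\cA_i$ certifies every vertex of $P$ on $S_i$. We prove this by induction along $P$. Let $x$ be a vertex of $P$ on $S_i$. Let $x'$ be the last vertex before $x$ on $P$ that lies on a segment, or the first vertex of $P$ if there is none.

Suppose that $x=y_i$. Then $x'$ is the first vertex of $P$ or lies on one of $S_1,\dots,S_{i-1}$, so $\cA_{i-1}$ certifies $x'$. The subpath from $x'$ to $x$ contains no edge of a segment, and hence no edge of $E_d$. By $(\ast)$, the family $\cB_i$ certifies $x$, and so does $\cA_i$.

Suppose that $x\ne y_i$. We first show that $x\in Z$. The family $\cA_j$ certifies $x'$, so $x'\in Z$. If the subpath from $x'$ to $x$ is a single edge of a segment, then $x\in Z$ by (S2). Otherwise the subpath has no edge of $E_d$. Then $\cB_{j+1}$ certifies $x$ by $(\ast)$, and again $x\in Z$. Now $y_i$ and $x$ are vertices of $Z$ on the same segment, and $\cB_i$ certifies $y_i$. By (S3), $\cA_i$ certifies $x$. This proves the claim.

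Finally, apply $(\ast)$ to the part of $P$ that starts at its last vertex on a segment, or to all of $P$ if $h=0$. It follows that $\cB_{j+1}\subseteq\cM$ certifies $v$.
\end{proof}

\begin{lemma}
\label{lem:propagate-time}
Algorithm \textsf{Propagate} takes $\Ot(m)$ time. It returns $\Ot(n)$ edges and $\Ot(1)$ markings.
\end{lemma}
\begin{proof}
Let $L=O(\log^6n)$ bound the number of levels, the size of $\cA_0$, and the number of markings returned by $\slide$. Let $N_f$ bound the number of markings produced by a call with parameter $f$, counted with multiplicity and including all recursive calls. Then $N_0=O(1)$. In the iteration for $d$ and $j$ we have $|\cA_i|\le L(LN_{f-j})^i$. Therefore
\[
N_f=O\Big(\max_{1\le j\le f}L^2(LN_{f-j})^{j+1}\Big)=O\Big(\max_{1\le j\le f}(L^2N_{f-j})^{j+1}\Big).
\]
Since $2\le j+1\le 2^j$, we have $(j+1)(2^{f-j+2}-2)\le 2^{f+2}-4$. By induction, $N_f=O(L^{2^{f+2}-4})=\Ot(1)$. This also bounds the number of calls. Each call contributes one forest to $H$, and spends $\Ot(m)$ time in addition to $O(n)$ time per marking.
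\end{proof}

The labeling case has the following consequence, which we use in the next section.

\begin{corollary}
\label{cor:owners}
Given $R\subseteq V$, we can compute in $\Ot(m)$ time a set $\Lambda(v)\subseteq R$ of size $\Ot(1)$ for every vertex $v$, with the following property. If, for some fault set $F$, the vertex $t$ is the only vertex of $R$ that reaches $v$ in $G\setminus F$, then $t\in\Lambda(v)$.
\end{corollary}
\begin{proof}
Let $\sigma$ label each vertex of $R$ by its own name, and run \textsf{Propagate}$(G,\sigma,k)$. Let $\Lambda(v)$ consist of the labels that $v$ has in the members of $\cM$. Given $F$, $t$ and $v$, take as target the set $Z$ of vertices that reach $v$ in $G\setminus F$, with distinguished label $t$. Every edge that enters $Z$ is in $F$, and $\cert(\sigma)=\{t\}$. So $v$ is due, and Lemma~\ref{lem:propagate} shows that some member of $\cM$ gives it label $t$.
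\end{proof}

The list case gives our first main result.

\begin{theorem}
\label{thm:reach}
For every fixed $k$, there is a deterministic algorithm that, given a digraph $G$ and a start vertex $s$, computes a $k$-fault-tolerant reachability preserver with $\Ot(n)$ edges in $\Ot(m)$ time.
\end{theorem}
\begin{proof}
Run \textsf{Propagate}$(G,(s),k)$ and return $H$. Given a fault set $F$, let $Z$ be the set of vertices reachable from $s$ in $H\setminus F$. Every edge of $H$ that leaves $Z$ is in $F$. By Lemma~\ref{lem:propagate}, every vertex reachable from $s$ in $G\setminus F$ is certified, and so it belongs to $Z$. The bounds follow from Lemma~\ref{lem:propagate-time}.
\end{proof}

\section{Computing strong connectivity preservers}
\label{sec:scc}

We first reduce the problem to finding suitable auxiliary graphs. We then show how to make progress when two vertices on opposite sides of the relevant cut are known. Finally, we use Corollary~\ref{cor:owners} to reach this situation in general.

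\subsection{Auxiliary graphs}

A \emph{cell} is a pair $(C,r)$ with $r\in C\subseteq V$. Its \emph{auxiliary graph} is $G[C]$, with start vertex $r$. The cell \emph{captures} a vertex set $K$ if $r\in K\subseteq C$. An \emph{$f$-cover} of $G$ is a family of cells such that, for every set $F$ of at most $f$ edges, each component of $G\setminus F$ is captured by some cell.

The \emph{load} of a family of cells, or of subgraphs, is the largest number of its members that contain one vertex. If the load is $\Delta$, then the induced subgraphs have at most $\Delta n$ vertices and $\Delta m$ edges in total. They can be built in $\Ot(\Delta m)$ time by intersecting, for each edge, the sets of members that contain its two ends.

\begin{lemma}
\label{lem:cover}
For each cell $(C,r)$ of a $k$-cover of $G$, take $k$-fault-tolerant reachability preservers of $G[C]$ and of $G[C]^R$ with start vertex $r$. The union $H$ of their edges, in their original directions, is a $k$-fault-tolerant strong connectivity preserver of $G$.
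\end{lemma}
\begin{proof}
Let $K$ be a component of $G\setminus F$, captured by $(C,r)$. In $G[C]\setminus F$, every vertex of $K$ has a path from $r$ and a path to $r$. The same is then true in $H\setminus F$. Since $H$ is a subgraph of $G$, the set $K$ is a component of $H\setminus F$.
\end{proof}

\subsection{A simple case}

Algorithm \textsf{Slice}, given in Figure~\ref{fig:slice}, receives a digraph $D$ and disjoint vertex sets $A$ and $B$ such that $D$ has a path from $A$ to $B$. It outputs cells, and also subgraphs of $D$ that we call \emph{pieces}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\begin{center}
\textbf{Algorithm \textsf{Slice}$(D,A,B)$: outputs cells and pieces}
\end{center}
\begin{description}
\item[Step 1:] If $D$ has more than $k$ edge-disjoint paths from $A$ to $B$, stop. Otherwise find a maximum family $P_1,\dots,P_\lambda$ of such paths, and a maximal chain $X_1\subset\dots\subset X_p$ of minimum $(A,B)$-cuts. Set $X_0=\emptyset$ and $X_{p+1}=V(D)$. The \emph{slabs} are the sets $W_i=X_{i+1}\setminus X_i$, for $0\le i\le p$.
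\item[Step 2:] Build a balanced binary tree with leaves $W_0,\dots,W_p$, in this order. For each internal node, let $C$ be the union of the slabs below it, and let $W_i$ be the first slab of its right subtree. Output the cell $(C,r)$ for every $r\in C$ that is the tail of an edge leaving $X_i$.
\item[Step 3:] For each slab $W_i$ do:
\begin{description}
\item[Step 3.1:] Output the piece $D[W_i]$.
\item[Step 3.2:] If all of $P_1,\dots,P_\lambda$ meet $W_i$, let $A_i$ consist of $A\cap W_i$ and their first vertices in $W_i$, and let $B_i$ consist of $B\cap W_i$ and their last vertices in $W_i$. If also $A_i\cap B_i=\emptyset$, call \textsf{Slice}$(D[W_i],A_i,B_i)$.
\end{description}
\end{description}
\end{minipage}}
\caption{Algorithm \textsf{Slice}}
\label{fig:slice}
\end{figure}

\begin{lemma}
\label{lem:slice-time}
Algorithm \textsf{Slice} takes time near-linear in the size of $D$. Its cells have load $O(\log n)$, and its pieces have load at most $k$.
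\end{lemma}
\begin{proof}
We show that the flow value increases in every recursive call. For $1\le i\le p$, each of the paths $P_1,\dots,P_\lambda$ leaves $X_i$ exactly once, and every edge that leaves $X_i$ lies on one of them. In particular, the paths visit the slabs in increasing order. Consider a call made for $W_i$. All the paths meet $W_i$. So every edge that leaves $X_i$ has its head in $A_i$, and every edge that leaves $X_{i+1}$ has its tail in $B_i$.

Let $X'$ be an $(A_i,B_i)$-cut of $D[W_i]$. Then $X_i\cup X'$ is an $(A,B)$-cut of $D$, and the edges that leave it are exactly the edges from $X'$ to $W_i\setminus X'$. This cut lies strictly between $X_i$ and $X_{i+1}$. The chain is maximal, so the cut is not minimum. Hence more than $\lambda$ edges leave $X'$ in $D[W_i]$.

The initial flow value is at least one, so only $k$ levels of the recursion get past Step~1. The graphs on one level are vertex-disjoint. On each level, a vertex lies in at most one piece and at most $k\lceil\log_2n\rceil$ cells. Each call takes time linear in the size of its input and output.
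\end{proof}

\begin{lemma}
\label{lem:slice}
Let $X$ be an $(A,B)$-cut of $D$ with $\out(X)\le k$, and let $D[K]$ be strongly connected. Then \textsf{Slice}$(D,A,B)$ outputs a cell that captures $K$, or it outputs a piece that contains $D[K]$ and omits some edge that leaves $X$.
\end{lemma}
\begin{proof}
We have $\lambda\le\out(X)\le k$, so the call gets past Step~1. Suppose that $K$ is not contained in one slab. Take the lowest node in Step~2 whose set $C$ contains $K$, and let $X_i$ be the cut used at this node. Then $K$ has vertices both in $X_i$ and outside it. So an edge of $D[K]$ leaves $X_i$, and if $r$ is its tail then $(C,r)$ captures $K$.

Now suppose that $K\subseteq W_i$. If $D[W_i]$ omits an edge that leaves $X$, it is the required piece. Otherwise, all edges that leave $X$ lie in $D[W_i]$. Each of $P_1,\dots,P_\lambda$ contains such an edge, so it meets $W_i$. It cannot leave $X$ before its first vertex in $W_i$ or after its last one. Hence $A_i\subseteq X$ and $B_i\cap X=\emptyset$. The recursive call for $W_i$ is therefore made, and $X\cap W_i$ is an $(A_i,B_i)$-cut of $D[W_i]$ with the same leaving edges as $X$. The lemma follows by induction on the depth of the recursion.
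\end{proof}

\subsection{Algorithm}

Algorithm \textsf{Cover}, given in Figure~\ref{fig:cover}, computes an $f$-cover for $f\le k$. One cell captures the component of a start vertex $r$. Any other component is cut off from $r$ in the graph or in its reverse. The algorithm places evenly spaced \emph{posts} on the heavy paths of a spanning tree. For a suitable level and spacing, the far side of the cut contains at least one post and at most $2k$, so a filter can isolate one of them.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\begin{center}
\textbf{Algorithm \textsf{Cover}$(G,f)$: outputs an $f$-cover of $G$}
\end{center}
\begin{description}
\item[Step 1:] For each component $C$ of $G$, choose a vertex $r\in C$ and output the cell $(C,r)$. If $f=0$, stop.
\item[Step 2:] For each of these cells $(C,r)$ and each $D\in\{G[C],G[C]^R\}$, compute a spanning tree of $D$ directed away from $r$, and its heavy paths. For each level $d$, each power of two $\ell\le n$, and each filter on $C$ do:
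\begin{description}
\item[Step 2.1:] The \emph{posts} are the vertices at positions $1,\ell+1,2\ell+1,\dots$ from the top of each $d$-path. Let $R$ be the set of posts other than $r$ that are in the filter.
\item[Step 2.2:] Apply Corollary~\ref{cor:owners} to $D$ and $R$. For each $t\in R$, set $C_t=\{v: t\in\Lambda(v)\}$.
\item[Step 2.3:] For each $t\in R$ that is the top of its $d$-path, create one piece: the graph $D[C_t]$ without the tree edge into $t$.
\item[Step 2.4:] For each other $t\in R$, let $t'$ be the preceding post on its $d$-path, and let $Q_t$ be the vertex set of the subpath from $t'$ to $t$. Run \textsf{Slice}$(D[C_t\cup Q_t],\{t'\},\{t\})$. Output its cells and keep its pieces.
\end{description}
\item[Step 3:] For each piece $J$ from Step~2, output the cells of \textsf{Cover}$(J,f-1)$.
\end{description}
\end{minipage}}
\caption{Algorithm \textsf{Cover}}
\label{fig:cover}
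\end{figure}

\begin{lemma}
\label{lem:cover-correct}
Algorithm \textsf{Cover} outputs an $f$-cover of $G$.
\end{lemma}
\begin{proof}
We use induction on $f$. Let $|F|\le f$, and let $K$ be a component of $G\setminus F$. Let $(C,r)$ be the cell of Step~1 with $K\subseteq C$. If $r\in K$, this cell captures $K$. This is always so when $f=0$.

Otherwise, there is a $D\in\{G[C],G[C]^R\}$ such that $r$ does not reach $K$ in $D\setminus F$. (We identify an edge with its reverse when we pass to the reverse graph. This does not affect components.) Let $Y$ be the set of vertices that reach $K$ in $D\setminus F$. Then $K\subseteq Y$ and $r\notin Y$, and every edge of $D$ that enters $Y$ is in $F$.

Let $d$ be the least level of a vertex of $Y$, and consider the maximal runs of vertices of $Y$ on the $d$-paths. The first vertex of each run has its parent outside $Y$, so the tree edge into it is in $F$. Hence there are at most $k$ runs. Choose the power of two $\ell$ such that the longest run has at least $\ell$ and fewer than $2\ell$ vertices. The longest run then contains a post, and every run contains at most two. So $Y$ contains at least one post and at most $2k$.

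Let $t$ be a post in $Y$ such that no post above it on its $d$-path is in $Y$. Choose a filter that contains $t$ and no other post in $Y$. For each $v\in K$, the vertices that reach $v$ in $D\setminus F$ are exactly those of $Y$, and $R\cap Y=\{t\}$. By Corollary~\ref{cor:owners}, $K\subseteq C_t$.

If $t$ is the top of its $d$-path, then the edge deleted in Step~2.3 is in $F$. Otherwise $t'\notin Y$. Then $X=(C_t\cup Q_t)\setminus Y$ is a $(\{t'\},\{t\})$-cut of the graph in Step~2.4, and all edges that leave $X$ are in $F$. By Lemma~\ref{lem:slice}, either $K$ is captured, or some piece contains $D[K]$ and omits an edge of $F$.

So, unless $K$ has been captured, there is a piece $J$ that contains $D[K]\setminus F$ and has at most $f-1$ edges of $F$. Since $J$ is a subgraph of $D$, the set $K$ is a component of $J\setminus F$. It is captured in Step~3, by induction.
\end{proof}

\begin{lemma}
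\label{lem:cover-time}
Algorithm \textsf{Cover} takes $\Ot(m)$ time, and its output has load $\Ot(1)$.
\end{lemma}
\begin{proof}
There are $O(\log^5n)$ choices of a direction, a level, a spacing and a filter. For each choice, a vertex lies in $\Ot(1)$ sets $C_t$ by Corollary~\ref{cor:owners}, and in at most two sets $Q_t$. Hence the graphs of Steps~2.3 and~2.4 have load $\Ot(1)$. By Lemma~\ref{lem:slice-time}, so do all cells and pieces of Steps~1 and~2, and these steps take $\Ot(m)$ time. Each of the at most $k$ levels of recursion in Step~3 multiplies the load and the total size by $\Ot(1)$.
\end{proof}

We now apply Theorem~\ref{thm:reach}, in both directions, to the auxiliary graph of every cell of \textsf{Cover}$(G,k)$. Lemmas~\ref{lem:cover}, \ref{lem:cover-correct} and~\ref{lem:cover-time} give our second main result.

\begin{theorem}
\label{thm:scc}
For every fixed $k$, there is a deterministic algorithm that computes a $k$-fault-tolerant strong connectivity preserver of a digraph, with $\Ot(n)$ edges, in $\Ot(m)$ time.
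\end{theorem}

In particular, after $\Ot(m)$ preprocessing time we can report all components of $G\setminus F$, for any fault set $F$, in $\Ot(n)$ time and space.

\section{Preservers of optimal size}
\label{sec:optimal}

A preserver of a preserver is again a preserver. By Theorem~\ref{thm:scc}, we may therefore assume that $m=\Ot(n)$ before we run a slower construction. We run the construction of Hoppenworth, Saranurak and Wang~\cite{HSW}, expressed in terms of covers. Their argument, including the exchange of terminals used below, is repeated for completeness. Our addition is a test that finds an exchange with polylogarithmically many maximum flows.

Let $D$ be a strongly connected digraph with $n_D\le n$ vertices and $m_D$ edges, and let $q=16(k+1)$. A set $U\subseteq V(D)$ of \emph{terminals} is \emph{balanced} if every component of $D[V(D)\setminus U]$ has at most $n_D/2$ vertices. It is \emph{unbreakable} if every set $Z$ with $\out(Z)\le k$ satisfies $|U\cap Z|\le q$ or $|U\setminus Z|\le q$. Both notions are unchanged when $D$ is reversed.

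\begin{lemma}
\label{lem:separator}
In $n_Dm_D\,n^{o(1)}$ time we can compute a balanced set that is unbreakable with high probability in $n$.
\end{lemma}
\begin{proof}
Start with the balanced set $U=V(D)$. Call a set $Z$ \emph{improving} if, in $D$ or in $D^R$, the value $\out(Z)$ is less than both $|U\cap Z|$ and $|U\setminus Z|$. Given such a set, let $Z'$ be the smaller of $Z$ and its complement. Remove from $U$ the terminals in $Z'$, and then add the tails of the edges that leave $Z$. This decreases $|U|$. When the new terminals are deleted, each component lies inside $Z'$ or outside it. In the second case it also avoids the old terminals. So $U$ stays balanced, and at most $n_D$ such exchanges can occur.

Let $N=|U|$. We look for an improving set with the following trial, for both directions of $D$ and each power of two $p$ with $q/2<p\le N/2$. Choose a uniformly random set $R$ of $\lceil (k+1)N/p\rceil$ terminals, and minimize
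\[
g(Z)=p\cdot\out(Z)-(k+1)\,|U\cap Z|
\]
over all $Z\subseteq V(D)\setminus R$. This is a minimum cut problem: give the edges capacity $p$, join a new source to each terminal with capacity $k+1$, and contract $R$ into the sink. It can be solved in $m_D\,n^{o(1)}$ time~\cite{flow}. If $g(Z)<0$, then $\out(Z)<(k+1)|U\cap Z|/p$. The right-hand side is at most $|U\cap Z|$, and it is also at most $|R|\le|U\setminus Z|$. So $Z$ is improving.

Suppose that $U$ is not unbreakable. Then, in $D$ or in $D^R$, some set $Y$ has $\out(Y)\le k$ and contains $y$ terminals, where $q<y\le N/2$. Consider the trial with $p\le y<2p$. We have $g(Y)<0$, so the trial succeeds if $R$ avoids $Y$. Here $|R|\le N/8+1\le N/4$. When the elements of $R$ are drawn one by one, each avoids $Y$ with conditional probability at least $1-4y/(3N)\ge e^{-3y/N}$. Since $y|R|/N\le 2k+3$, the trial succeeds with probability at least $e^{-6k-9}$. We stop when $O(\log n)$ repetitions of all trials find no improving set. A union bound over the exchanges completes the proof.
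\end{proof}

We use two published results. The first is the enumeration of important cuts~\cite[Chapter~8]{book}. Given a vertex $v$ and a set $A$ with $v\notin A$, one can list in $O(4^kk(m+n))$ time at most $4^k$ $(\{v\},A)$-cuts, each with at most $k$ leaving edges, with the following property. If $v$ does not reach $A$ in $G\setminus F$ for a fault set $F$, then one of the listed cuts contains all vertices that $v$ reaches in $G\setminus F$. The second is the algorithm of~\cite{BCR}, which computes a $k$-fault-tolerant reachability preserver with at most $2^kn$ edges in $O(2^kmn)$ time.

\begin{lemma}
\label{lem:small-cover}
There is a randomized algorithm that computes a $k$-cover of $G$. With high probability, the load is $O(\log n)$ and the running time is $mn^{1+o(1)}$.
\end{lemma}
\begin{proof}
We process each component $D$ of $G$ recursively. If $D$ is a single vertex $v$, we output $(\{v\},v)$. Otherwise we compute $U$ by Lemma~\ref{lem:separator}, fix a set $A$ of $\min\{|U|,2q+1\}$ terminals, and output $(V(D),a)$ for each $a\in A$. For each $v\notin A$ and each $A'\subseteq A$ of size $q+1$, we list the $(\{v\},A')$-cuts described above, both in $D$ and in $D^R$. Let $\Gamma(v)$ be the set of terminals in all cuts listed for $v$. For each terminal $t\notin A$ with $t\in\Gamma(t)$, we output the cell $(\{v\notin A: t\in\Gamma(v)\},t)$. Then we recurse on the components of $D[V(D)\setminus U]$.

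Let $K$ be a component of $D\setminus F$. If $K$ avoids $U$, it is captured recursively. If $K$ meets $A$, it is captured by a cell $(V(D),a)$. Otherwise $K$ contains a terminal $t\notin A$, and $|A|=2q+1$. No vertex of $A$ both reaches $K$ and is reached from $K$ in $D\setminus F$. So, after reversing $D$ if necessary, there is a set $A'$ of $q+1$ vertices of $A$ that $K$ does not reach. For each $v\in K$, one of the cuts listed for $v$ and $A'$ contains $K$. Hence $t\in\Gamma(v)$, and the cell of $t$ captures $K$.

Each listed cut has at least $q+1$ terminals outside it. If $U$ is unbreakable, the cut therefore contains at most $q$ terminals, and $|\Gamma(v)|=O(1)$. The recursion has depth $O(\log n)$, and the graphs at each depth are vertex-disjoint. The bounds follow.
\end{proof}

\begin{theorem}
\label{thm:optimal}
For every fixed $k$, there is a randomized algorithm that computes a $k$-fault-tolerant strong connectivity preserver of a digraph. With high probability, the preserver has $O(n\log n)$ edges and the running time is $n^{2+o(1)}$.
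\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:scc}, and then apply Lemma~\ref{lem:small-cover} to the resulting graph, which has $\Ot(n)$ edges. Run the algorithm of~\cite{BCR} in both directions on every auxiliary graph. These graphs have $O(n\log n)$ vertices and $\Ot(n)$ edges in total. So the last step takes $\Ot(n^2)$ time and returns $O(n\log n)$ edges. They form a preserver by Lemma~\ref{lem:cover}.
\end{proof}

For $k\ge2$, this size is optimal in the worst case~\cite{LF}.

\section{Vertex failures and sparse certificates}
\label{sec:vertex}

Vertex failures reduce to edge failures in the usual way. Replace each vertex $v$ by an edge $(v^-,v^+)$, and each edge $(v,w)$ by $(v^+,w^-)$. The new graph has $2n$ vertices and $m+n$ edges. Represent the failure of $v$ by the failure of $(v^-,v^+)$. For surviving vertices $v$ and $w$, there is a surviving path from $v$ to $w$ if and only if there is one from $v^+$ to $w^+$. So we can compute a preserver of the new graph, add all edges $(v^-,v^+)$, and contract them.

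\begin{corollary}
\label{cor:vertex}
Theorems~\ref{thm:reach}, \ref{thm:scc} and~\ref{thm:optimal} also hold when a fault set may consist of any $k$ or fewer edges and vertices.
\end{corollary}

Two vertices are \emph{$i$-vertex-connected} (resp., \emph{$i$-edge-connected}) if they are joined by $i$ internally vertex-disjoint (resp., edge-disjoint) paths in each direction. By Menger's theorem, this holds if and only if they stay strongly connected after the deletion of any $i-1$ or fewer edges and other vertices (resp., edges). Corollary~\ref{cor:vertex} thus extends the sparse certificate of~\cite{GILP} to every fixed connectivity.

\begin{corollary}
For every fixed $k$, we can compute in deterministic $\Ot(m)$ time a subgraph with $\Ot(n)$ edges that has the same $i$-vertex-connected pairs and the same $i$-edge-connected pairs as $G$, for all $i\le k+1$.
\end{corollary}

\section{Concluding remarks}

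We have shown that, for any fixed number of failures, reachability preservers and strong connectivity preservers of near-linear size can be built in deterministic near-linear time. The two algorithms use only graph searches, heavy paths, and flows of bounded value.

Two questions remain. The exponent of the logarithm in our bounds is exponential in $k$, because each call of \textsf{Propagate} feeds the output of one recursive call into the next. We do not know whether this exponent can be made independent of $k$. We also do not know whether the optimal sizes, $O(n)$ for reachability and $O(n\log n)$ for strong connectivity, can be reached in near-linear time on sparse graphs.

\end{document}
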